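\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs,enumitem,xspace}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Halving}{\textsc{Halving}\xspace}

\title{Best-of-Both-Worlds Core Stability Beyond the Line:\\ Tight Bounds for Planar and Unrestricted Committee Elections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how close to the core the outcomes of a lottery over committees can be when the lottery is exactly core stable ex ante. The \emph{gap} of an election is the least $t$ for which some ex-ante core stable lottery is ex-post core stable up to $t$ candidates. Avramidis, de Berg, and Schmidt-Kraepelin showed that the gap is at most one when additive preferences are, roughly, single-peaked on a line. We determine the worst-case gap beyond the line, for committees of size $k$ and $m$ candidates.

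For unrestricted additive preferences the gap is $\Theta(\sqrt{k})$. For $k^2\le m\le 2^k$ it is of order $(k\log m)^{1/4}$, up to a factor $(\log k)^{1/4}$. For Euclidean preferences in the plane it is $k^{1/8}$, up to polylogarithmic factors in $m$. In particular, the constant guarantee on the line gives way to a polynomial loss already in two dimensions.

The upper bounds implement an arbitrary Lindahl equilibrium by a sequence of low-discrepancy colorings. The last two scale with the size of the deviation, so small groups lose only a polylogarithmic number of candidates. The lower bounds hold for every ex-ante core stable lottery. They follow from one reduction, which turns a matrix of large determinant into an election of large gap.
\end{abstract}

\section{Introduction}\label{sec:intro}

The core is the most demanding of the standard proportionality notions for committee elections. It asks that no group of voters can spend its share of the seats in a way that all of its members prefer \citep{aziz2017}. If seats can be divided, the core is never empty, because it contains every Lindahl equilibrium \citep{foley1970,fain2016,kroer2025}. Indivisible seats are now also well understood. The core is nonempty for approval preferences \citep{becker2026}, and it is nonempty up to one candidate for additive preferences \citep{skowron2026}.

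Best-of-both-worlds voting asks for the two guarantees at once \citep{aziz2023}. A lottery over committees should be core stable \emph{ex ante}, in its selection probabilities, and \emph{ex post}, in every outcome. Exact compatibility fails even for approval preferences \citep{jin2026}. \citet{avramidis2026} showed that very little is lost when preferences follow a line. On their domain of antichain single-peaked profiles, systematic rounding of a Lindahl equilibrium is exactly core stable ex ante and core stable up to one candidate ex post. They propose rounding schemes for richer structures as a direction for further work.

This leaves the general question open. \emph{How much ex-post stability does exact ex-ante stability cost, and how does the cost depend on the structure of the preferences?} The known examples are consistent with a loss of one candidate in all elections, and we are not aware of any sublinear upper bound outside of line-like domains. We answer the question, up to constant or logarithmic factors, for three domains. We call the unavoidable loss the \emph{gap}. Table~\ref{tab:results} summarizes the results.

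\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
Additive preferences & Lower bound & Upper bound\\
\midrule
antichain single-peaked & & $1$ \citep{avramidis2026}\\
Euclidean in the plane & $\Omega(k^{1/8}/\log k)$ (Thm.~\ref{thm:lower-euclid}) & $k^{1/8}\operatorname{polylog} m$ (Thm.~\ref{thm:plane})\\
$m$ candidates, $k^2\le m\le 2^k$ & $\Omega((k\log m)^{1/4})$ (Thm.~\ref{thm:lower-general}) & $O((k\log m\log k)^{1/4})$ (Thm.~\ref{thm:m})\\
unrestricted & $\Omega(\sqrt k)$ (Thm.~\ref{thm:lower-general}) & $3\sqrt k$ (Thm.~\ref{thm:sqrt})\\
\bottomrule
\end{tabular}
\caption{The worst-case gap. The planar lower bound uses at most $3k$ candidates.}
\label{tab:results}
\end{table}

\paragraph{Our contributions}
\emph{Unrestricted preferences.} Every Lindahl equilibrium can be implemented by a lottery that is ex-post core stable up to $3\sqrt{k}$ candidates. No ex-ante core stable lottery does better in the worst case, apart from the constant.

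\emph{The number of candidates.} With polynomially many candidates, the exponent drops from $1/2$ to $1/4$. This bound cannot be obtained by preserving individual utilities, since rounding can cost some voters $\Omega(\sqrt k)$ candidates even when $m=O(k)$. We instead make the errors cancel among the supporters of each candidate, and show that this prevents the losing voters from forming a blocking coalition.

\emph{The plane.} For Euclidean preferences in the plane, the exponent drops again, to $1/8$. Each voter may have their own nonincreasing function of distance. Both the planar and the preceding guarantee are local: for a deviation to $s$ candidates, $k$ can be replaced by $s$, up to logarithmic terms.

\emph{Lower bounds.} All three exponents are optimal. The difficulty is that the ex-ante core is in general larger than the set of Lindahl equilibria, and a rule may pick the point that is easiest to round. We construct elections containing candidates that no ex-ante core stable lottery ever selects, but that make some outcome of each such lottery highly unstable. In $\R^d$, the construction gives the exponent $\frac14-\frac1{4d}$, which approaches the upper bound for polynomially many candidates.

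\paragraph{Related Work}
\emph{Best-of-both-worlds committee elections.} \citet{aziz2023}, \citet{aziz2024}, and \citet{suzuki2024} combine ex-post representation axioms with ex-ante notions that are weaker than the core. \citet{jin2026} prove that ex-ante weak Pareto optimality is incompatible with ex-post justified representation. \citet{pierczynski2022} round fractional core solutions on structured domains. The closest work is that of \citet{avramidis2026}. We adopt their model and their plan of first computing a Lindahl equilibrium and then decomposing it.

\emph{Rounding the fractional core.} \citet{fain2018} introduced the additive relaxation of the core that we use. They, and later \citet{munagala2022a}, round fractional solutions to find a single approximately stable outcome. These results involve multiplicative losses and do not ask for an exact implementation. Certifying stability by voter-specific prices follows \citet{munagala2022b} and \citet{becker2026}.

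\emph{Discrepancy theory.} Bitwise rounding and the volume argument behind the determinant bound are due to \citet{lovasz1986}. Our colorings come from the Gram--Schmidt walk \citep{bansal2019}, the constructive form of the theorem of \citet{banaszczyk1998}. The planar argument combines matrix factorizations \citep{matousek2020} with shallow packings and size-sensitive discrepancy \citep{ezra2016,dutta2016,mustafa2016}. \citet{manurangsi2022} relate discrepancy to envy-freeness among groups. There, the loss has the order of the discrepancy, whereas for the core the exponent can be half as large.

\section{Preliminaries}\label{sec:prelim}

An \emph{election} consists of a set $N$ of $n$ voters, a set $C$ of $m\ge2$ candidates, utilities $u_i\colon C\to\R_{\ge0}$, and a committee size $k\le m$. We rescale every nonzero utility function so that $\max_c u_i(c)=1$. For $f\colon C\to\R$ and $y\in\R^C$ we write $f(y)=\sum_c f(c)y_c$, and we identify sets with their incidence vectors. We also write $y(T)=\sum_{c\in T}y_c$. A \emph{committee} is a set of $k$ candidates. A \emph{fractional committee} is a vector $x\in[0,1]^C$ with $x(C)=k$. A lottery over committees \emph{implements} $x$ if it selects each $c$ with probability $x_c$. Logarithms are binary, and $\tO(\cdot)$ hides a fixed power of $\log m$.

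\smallskip
\noindent\textbf{Fractional core stability:} A nonempty set $S\subseteq N$ \emph{blocks} $x$ if some $y\in[0,1]^C$ with $y(C)\le k|S|/n$ satisfies $u_i(y)>u_i(x)$ for all $i\in S$. If no set blocks $x$, then $x$ is \emph{fractionally core stable}. A lottery implementing such an $x$ is \emph{ex-ante core stable}.

\smallskip
\noindent\textbf{Core stability up to $t$ \citep{fain2018}:} A \emph{deviation} is a pair $(S,T)$ with $\emptyset\ne S\subseteq N$, $T\subseteq C$, and $|T|\le k|S|/n$. Its \emph{gain} over a committee $W$ is $\min_{i\in S}(u_i(T)-u_i(W))$. The committee is \emph{core stable up to $t$} if no deviation has gain larger than $t$.

\smallskip
\noindent\textbf{Gap:} The \emph{gap} of an election is the least $t\ge0$ such that some ex-ante core stable lottery is supported on committees that are core stable up to $t$.

\smallskip
Gains are thus measured in units of a voter's favorite candidate. A related notion lets each voter add $t$ unselected candidates to $W$. For integer $t$, that notion implies ours, so our lower bounds apply to it as well. For approval utilities the two notions agree.

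\smallskip
\noindent\textbf{Euclidean preferences:} An election is \emph{Euclidean in $\R^d$} if voters and candidates can be placed in $\R^d$ so that each $u_i(c)$ is a nonincreasing function of the distance between $i$ and $c$. The function may depend on $i$. For $d=1$, these preferences are single-peaked.

\smallskip
We use Lindahl equilibria only through the following property. Call a voter $i$ \emph{satiated} by $x$ if $x_c=1$ whenever $u_i(c)>0$, and let $N'$ be the set of all other voters.

\smallskip
\noindent\textbf{Priced committees:} A fractional committee $x$ is \emph{priced} if there are numbers $\theta_i>0$ and functions $a_i\colon C\to[0,1]$, for $i\in N'$, such that
\begin{enumerate}[label=(P\arabic*),itemsep=0pt]
\item $a_i(c)\le u_i(c)$ for all $c$, with equality if $x_c<1$;
\item $\sum_{i\in N'}\theta_i a_i(c)\le1$ for all $c$;
\item $\theta_i\ell_i\ge k/n$, where $\ell_i\coloneqq a_i(x)$.
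\end{enumerate}
One should read $\theta_ia_i(c)$ as the price that $i$ pays for $c$. By (P2), we have $\sum_{i\in N'}\theta_i\ell_i\le k$. The next lemma is proved in Appendix~\ref{app:prelim}.

\begin{lemma}\label{lem:priced}
Every Lindahl equilibrium allocation, extended in any way to size $k$, is priced. Every priced fractional committee is fractionally core stable.
\end{lemma}

Throughout Sections~\ref{sec:halving}--\ref{sec:plane}, we fix a priced $x$ and let $F=\{c:0<x_c<1\}$. Sums over voters range over $N'$ unless stated otherwise. Let $W$ be an outcome of a lottery implementing $x$, and put
\[
\Delta_i\coloneqq a_i(W)-\ell_i .
\]
Since $W$ contains every $c$ with $x_c=1$, satiated voters cannot gain from a deviation. For the same reason, (P1) gives $a_i(T)-a_i(W)\ge u_i(T)-u_i(W)$. Hence a deviation $(S,T)$ with gain larger than $t\ge0$ satisfies $S\subseteq N'$ and
\begin{equation}\label{eq:block}
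a_i(T)>\ell_i+\Delta_i+t\qquad\text{for all }i\in S.
\end{equation}

\section{Decomposition by Repeated Halving}\label{sec:halving}

We need guarantees for every outcome, together with exact selection probabilities. It is therefore not enough to round at random and discard bad outcomes, as this changes the probabilities. We instead remove one binary digit of $x$ at a time, following \citet{lovasz1986}. Each step chooses a good direction and moves along it with a random sign.

A \emph{balanced coloring} of a set $A\subseteq F$ of even size is a vector $\chi\in\{-1,0,1\}^C$ with support $A$ and $\chi(C)=0$.

\smallskip
\noindent\textbf{\Halving:} Let $J=\lceil\log(2m)\rceil$. Round each number $2^Jx_c$ to an adjacent integer at random, preserving its expectation and the total sum. Systematic rounding of the fractional parts does this \citep{madow1949}. Divide by $2^J$ and call the result $x^{(J)}$. For $j=J,\dots,1$, let $A_j$ be the set of candidates for which $2^jx^{(j)}_c$ is odd. Choose a balanced coloring $\chi_j$ of $A_j$, draw an independent uniform sign $\sigma_j$, and set
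\[
x^{(j-1)}=x^{(j)}+\sigma_j2^{-j}\chi_j .
\]
Return $W=x^{(0)}$.

\smallskip
By induction, $x^{(j)}$ is a fractional committee whose entries are multiples of $2^{-j}$. As $2^jk$ is even, so is $|A_j|$. Entries equal to $0$ or $1$ never change, so $A_j\subseteq F$. Every step preserves expectations. Thus \Halving implements $x$, however the colorings are chosen. We will use that
\begin{equation}\label{eq:halving}
x^{(j)}-x=(x^{(J)}-x)+\sum_{j'>j}\sigma_{j'}2^{-j'}\chi_{j'},\qquad
\|x^{(J)}-x\|_1\le\tfrac12,\qquad
\one_{A_j}\le2^jx^{(j)} .
\end{equation}
In particular, the largest error $\widehat\Delta_i\coloneqq\max_{0\le j\le J}|a_i(x^{(j)}-x)|$ of voter $i$ satisfies
\begin{equation}\label{eq:maxerr}
|\Delta_i|\le\widehat\Delta_i\le\tfrac12+\sum_{j=1}^J2^{-j}|a_i(\chi_j)|
\qquad\text{and}\qquad a_i(A_j)\le2^j(\ell_i+\widehat\Delta_i).
\end{equation}

\paragraph{Warm-Up Result}
Associate with each candidate the vector $v_c=(\sqrt{\theta_i}\,a_i(c))_{i\in N'}$. By (P2), it has Euclidean norm at most $1$. Balancing these vectors already gives the optimal bound for unrestricted preferences.

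\begin{theorem}\label{thm:sqrt}
Every priced fractional committee is implemented by a lottery that is ex-post core stable up to $3\sqrt k$. Hence every election has gap at most $3\sqrt k$.
\end{theorem}

\begin{proof}
Split $A_j$ into pairs, and give the two members of each pair opposite colors, independently at random. The vectors $v_c$ are nonnegative, so a pair contributes $\|v_c-v_{c'}\|^2\le2$ to the expected value of $\|\sum_c\chi_cv_c\|^2$. We can therefore choose $\chi_j$ so that this squared norm is at most $|A_j|\le2^jk$. By \eqref{eq:halving}, every outcome satisfies
\[
V\coloneqq\Big(\sum_i\theta_i\Delta_i^2\Big)^{1/2}=\Big\|\sum_c(W-x)_c\,v_c\Big\|\le\tfrac12+\sqrt k\sum_{j\ge1}2^{-j/2}\le3\sqrt k .
\]
Suppose that $(S,T)$ has gain larger than $t\ge0$. Then $|T|>t$. Put $\Theta=\sum_{i\in S}\theta_i$. By (P2), \eqref{eq:block}, (P3), and the Cauchy--Schwarz inequality,
\[
\min\{1,\Theta\}\,|T|\ge\sum_{i\in S}\theta_ia_i(T)>|T|-V\sqrt\Theta+t\Theta .
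\]
If $\Theta\ge1$, then $V>t\sqrt\Theta\ge t$. If $\Theta<1$, then $V>(1-\Theta)|T|+t\Theta\ge t$. In both cases $t<3\sqrt k$.
\end{proof}

\section{Bounding the Number of Candidates}\label{sec:m}

A voter with $\ell_i\approx k$ may lose about $\sqrt k$ in the rounding. Such voters can block only if some candidates are paid for disproportionately by losers. We now turn this observation into a sufficient condition for stability.

Given a threshold $L\ge1$, call a voter $i\in N'$ \emph{high} if $\ell_i>L$, and \emph{low} otherwise. For each candidate $c$, define a number and a linear function by
\[
h_c=\sum_{i\text{ high}}\frac{\theta_ia_i(c)}{\ell_i},\qquad
g_c(y)=\sum_{i\text{ high}}\frac{\theta_ia_i(c)}{\ell_i}\,a_i(y).
\]
Thus $g_c(W-x)$ adds up the relative errors of the high voters, weighted by what they pay for $c$.

\begin{lemma}\label{lem:cert}
Let $1\le s\le k$, $t\ge1$, and $L\ge16t$. Let $W$ be an outcome of a lottery implementing $x$, and let $B\subseteq N'$ satisfy $\sum_{i\in B}\theta_i\ell_i\le1/(4k^2)$. Suppose that
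\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $|\Delta_i|\le\frac t2\max\{1,\sqrt{\ell_i/L}\}$ for all $i\in N'\setminus B$, and
\item $|g_c(W-x)|\le\frac t2h_c+\frac t{2s}$ for all $c\in C$.
\end{enumerate}
Then every deviation $(S,T)$ with $|T|\le s$ has gain at most $2t$ over $W$.
\end{lemma}

\begin{proof}
We rescale the prices of voter $i$ by $\varphi_i=\ell_i/(\ell_i+\Delta_i+t)$. The denominator equals $a_i(W)+t\ge1$. Let $\psi_i=1$ for low voters, and $\psi_i=1-(\Delta_i+t/2)/\ell_i$ for high voters.

We first show that $\varphi_i\le\psi_i$ for $i\notin B$. For low voters this follows from $\Delta_i\ge-t/2$. For a high voter, put $z=(\Delta_i+t)/\ell_i$. By (i) and $\ell_i>L\ge16t$, we have $z\ge-1/2$ and
\[
2z^2\le\frac{4\Delta_i^2+4t^2}{\ell_i^2}\le\frac{t}{16\ell_i}+\frac{t}{4\ell_i}\le\frac t{2\ell_i}.
\]
Hence $\varphi_i=1/(1+z)\le1-z+2z^2\le\psi_i$.

For $i\in B$ we use the crude bound $\varphi_i-\psi_i\le2k\ell_i$. It holds because $\varphi_i\le\ell_i$, and because a high voter has $\ell_i\ge1$ and $\psi_i\ge-\Delta_i/\ell_i\ge-k$. Together with (P2) and (ii), this gives for every candidate $c$
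\begin{equation}\label{eq:rescaled}
\sum_i\theta_ia_i(c)\varphi_i\le1-g_c(W-x)-\frac t2h_c+\frac1{2k}\le1+\frac ts .
\end{equation}

Now let $(S,T)$ have gain larger than $2t$, with $|T|\le s$. Then $s>t$. For $i\in S$, inequality \eqref{eq:block} and $a_i(T)\le s$ yield $\ell_i+\Delta_i+t<a_i(T)-t\le(1-t/s)\,a_i(T)$. We multiply by $\theta_i\varphi_i$ and sum over $S$. By (P3) and \eqref{eq:rescaled},
\[
\frac{k|S|}n<\Big(1-\frac ts\Big)\sum_{c\in T}\sum_{i\in S}\theta_ia_i(c)\varphi_i\le\Big(1-\frac{t^2}{s^2}\Big)|T| ,
\]
which contradicts $|T|\le k|S|/n$.
\end{proof}

To meet both conditions, we use the following theorem of \citet{bansal2019}. For any vectors $w_1,\dots,w_r$ of norm at most $1$, there are random signs $\varepsilon_1,\dots,\varepsilon_r$ such that $Y=\sum_j\varepsilon_jw_j$ satisfies $\mathbb E\,e^{\ip zY}\le e^{20\|z\|^2}$ for all $z$. Consequently, $\Pr[|\ip zY|>\lambda\|z\|]\le2e^{-\lambda^2/80}$.

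\begin{lemma}\label{lem:gs}
Let $|A|$ be even, and consider $p$ families $(v_c^1)_{c\in A},\dots,(v_c^p)_{c\in A}$ of vectors of norm at most $1$. There is a random balanced coloring $\chi$ of $A$ such that, for every index $b\le p$, vector $z$, and $\lambda>0$,
\[
\Pr\Big[\Big|\sum_{c\in A}\chi_c\ip z{v^b_c}\Big|>\lambda\|z\|\Big]\le2\exp\Big(-\frac{\lambda^2}{320p}\Big).
\]
\end{lemma}

\begin{proof}
Let $\bar v_c$ be the concatenation of $v^1_c,\dots,v^p_c$. Split $A$ into pairs $(c,c')$ and apply the theorem above to the vectors $(\bar v_c-\bar v_{c'})/(2\sqrt p)$. Give $c$ the sign of its pair and $c'$ the opposite sign.
\end{proof}

\begin{theorem}\label{thm:m}
Let $\Lambda=\log(2k)$. Every priced fractional committee is implemented by a lottery such that, over each of its outcomes, every deviation $(S,T)$ has gain
\[
O\big((|T|\,\Lambda\log m)^{1/4}+\Lambda\big).
\]
In particular, every election has gap $O((k\Lambda\log m)^{1/4})$.
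\end{theorem}

\begin{proof}
All constants below are absolute. We use one threshold $L_s$ for each $s\in\{1,\dots,k\}$, to be specified later. For a threshold $L$, let $z_c$ have the entries $\sqrt{\theta_i}\,a_i(c)/\ell_i$ for high voters and zero for low voters. Then
\begin{equation}\label{eq:zc}
g_c(\chi)=\sum_{c'}\chi_{c'}\ip{z_c}{v_{c'}}\qquad\text{and}\qquad\|z_c\|^2\le h_c/L .
\end{equation}
In step $j$ of \Halving, apply Lemma~\ref{lem:gs} to two families, the standard unit vectors and the vectors $v_c$. Note that $\sum_{c\in A_j}a_i(c)^2\le a_i(A_j)$. For a sufficiently large constant $K_1$, each voter therefore violates
\begin{equation}\label{eq:voter}
|a_i(\chi_j)|\le K_1\sqrt{j\Lambda\,a_i(A_j)}
\end{equation}
with probability at most $2^{-j}/(16k^3)$. Let $B_j$ be the set of voters violating \eqref{eq:voter}. By Markov's inequality, $\sum_{i\in B_j}\theta_i\ell_i\le2^{-j}/(4k^2)$ holds with probability at least $3/4$. By \eqref{eq:zc} and a union bound over at most $m^2$ pairs $(c,s)$, with probability at least $3/4$ we also have
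\[
|g_c(\chi_j)|\le K_1\sqrt{h_c\log m/L_s}\qquad\text{for all $c$ and $s$},
\]
where $g_c$ and $h_c$ refer to $L_s$. We choose a coloring with both properties.

Fix an outcome $W$ and let $B=\bigcup_jB_j$, so that $\sum_{i\in B}\theta_i\ell_i\le1/(4k^2)$. For $i\notin B$, inequalities \eqref{eq:maxerr} and \eqref{eq:voter} give
\[
\widehat\Delta_i\le\tfrac12+K_1\sqrt{\Lambda(\ell_i+\widehat\Delta_i)}\,\sum_{j\ge1}\sqrt j\,2^{-j/2}.
\]
The series converges. Solving for $\widehat\Delta_i$, we obtain a constant $K\ge\max\{1,K_1\}$ with $|\Delta_i|\le K(\sqrt{\Lambda\ell_i}+\Lambda)$. The coefficients of $g_c$ lie in $[0,h_c]$, so \eqref{eq:halving} also gives $|g_c(W-x)|\le h_c/2+K\sqrt{h_c\log m/L_s}$.

Now set
\[
t=t_s=3K(s\Lambda\log m)^{1/4}+256K^2\Lambda,\qquad L=L_s=\frac{t^2}{16K^2\Lambda}.
\]
Then $L\ge16t$. Condition (i) of Lemma~\ref{lem:cert} holds because $K\sqrt{\Lambda\ell_i}=\frac t4\sqrt{\ell_i/L}$ and $K\Lambda\le t/4$. For condition (ii), the inequality of arithmetic and geometric means gives
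\[
|g_c(W-x)|\le\Big(\frac12+\frac t4\Big)h_c+\frac{K^2\log m}{tL}\le\frac t2h_c+\frac{16K^4\Lambda\log m}{t^3}\le\frac t2h_c+\frac t{2s}.
\]
Hence every deviation with $|T|=s$ has gain at most $2t_s$. The bound on the gap follows from $\Lambda^3=O(k)$.
\end{proof}

\section{Euclidean Preferences in the Plane}\label{sec:plane}

In the plane, the upper contour sets of a voter are disks. Let $\cD$ be the family of nonempty subsets of $C$ that are cut out by closed disks, so $|\cD|=O(m^3)$. Every $i\in N'$ has a layer decomposition
\begin{equation}\label{eq:layers}
u_i=\sum_{D\in\cD}\nu_i(D)\one_D\qquad\text{with }\nu_i\ge0\text{ and }\sum_D\nu_i(D)=1 .
\end{equation}
We use the geometry twice. It reduces the error of a single voter from $\sqrt{\ell_i}$ to about $\ell_i^{1/4}$, and it improves the cancellation in $g_c$. Both improvements are needed to reach the exponent $1/8$.

For weights $\nu\colon\cD\to\R_{\ge0}$, the \emph{depth} of a candidate is the total weight of the sets containing it. A \emph{factorization} on $P\subseteq C$ consists of vectors $f_c$ of norm at most $1$, for $c\in P$, and vectors $w_D$, for $D\in\cD$. Its \emph{errors} are $r_c(D)=\one_D(c)-\ip{w_D}{f_c}$.

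\begin{lemma}\label{lem:factor}
Let $P\subseteq C$.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item There is a factorization on $P$ with no errors and $\|w_D\|=\tO(|D\cap P|^{1/4})$ for all $D$.
\item Let $\nu$ have total weight at most $m$, let all points of $P$ have depth at most $1$, and let $m^{-2}\le\delta\le1/2$. There is a factorization on $P$ with $\|w_D\|=\tO(\delta^{-1/2})$ for all $D$ and $\sum_D\nu(D)r_c(D)^2=\tO(\delta)$ for all $c\in P$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof Sketch]
Measure the distance between two points by the weight of the disks that separate them. Arrangements of disks have few cells of small depth, so this metric has small nets. Linking nets at successive scales yields a tree of small total length. We let $f_c$ be the path from the root towards $c$, and let $w_D$ record the edges that $D$ separates. The full proof is in Appendix~\ref{app:plane}.
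\end{proof}

\begin{theorem}\label{thm:plane}
In an election that is Euclidean in the plane, every priced fractional committee is implemented by a lottery such that, over each of its outcomes, every deviation $(S,T)$ has gain $\tO(|T|^{1/8})$. In particular, the gap is $\tO(k^{1/8})$.
\end{theorem}

\begin{proof}
Recall that $a_i=u_i$ on $F$. Consider a threshold $L\ge1$ and a number $\delta\in[m^{-2},1/2]$, and let $\nu=\sum_{i\text{ high}}\theta_i\nu_i$. The total weight is at most $\sum_i\theta_i\ell_i\le m$, and points of $F$ have depth at most $1$ by (P2). Apply Lemma~\ref{lem:factor}(b) on $F$. For a high voter $i$, put
\[
w_i=\sum_D\nu_i(D)w_D\qquad\text{and}\qquad r_c(i)=\sum_D\nu_i(D)r_c(D).
\]
Then $\|w_i\|=\tO(\delta^{-1/2})$, and $a_i(c)=\ip{w_i}{f_c}+r_c(i)$ for $c\in F$. By Jensen's inequality, the vector $\rho_c=(\sqrt{\theta_i}\,r_c(i))_{i\text{ high}}$ has squared norm $\tO(\delta)$. For every $c\in C$ and every $\chi$ supported on $F$, we obtain
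\begin{equation}\label{eq:split}
g_c(\chi)=\sum_{c'}\chi_{c'}\Big\langle\sum_{i\text{ high}}\frac{\theta_ia_i(c)}{\ell_i}w_i,\;f_{c'}\Big\rangle+\sum_{c'}\chi_{c'}\ip{z_c}{\rho_{c'}},
\end{equation}
with $z_c$ as in \eqref{eq:zc}. The vector paired with $f_{c'}$ has norm $\tO(h_c\delta^{-1/2})$.

Suppose that we are given at most $\log m+2$ pairs $(L,\delta)$. In step $j$ of \Halving, apply Lemma~\ref{lem:gs} to the vectors $f_c$ and the rescaled vectors $\rho_c$ of all pairs, together with the vectors from Lemma~\ref{lem:factor}(a) for $P=A_j$. These are $O(\log m)$ families. By \eqref{eq:split} and a union bound over polynomially many events, some balanced coloring satisfies
\begin{equation}\label{eq:planecol}
|\chi_j(D)|\le Q\,|D\cap A_j|^{1/4}\qquad\text{and}\qquad|g_c(\chi_j)|\le Q\big(h_c\delta^{-1/2}+\sqrt{\delta h_c/L}\big)
\end{equation}
for all $D$, all $c$, and all given pairs. Here $1\le Q=\tO(1)$, and $Q$ does not depend on the pairs.

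By \eqref{eq:layers} and concavity, $|a_i(\chi_j)|\le Q\,a_i(A_j)^{1/4}$. Since $\sum_{j\ge1}2^{-3j/4}<3/2$, inequality \eqref{eq:maxerr} gives $\widehat\Delta_i\le\frac12+\frac32Q(\ell_i+\widehat\Delta_i)^{1/4}$. Distinguishing whether $\widehat\Delta_i\le\ell_i$ or not, we conclude that every outcome satisfies
\[
|\Delta_i|\le3Q\ell_i^{1/4}+36Q^2\qquad\text{for all }i\in N'.
\]

We now choose the pairs. Let $s\le k$ be a power of two or equal to $k$, and set
\[
t=144Q^2s^{1/8},\qquad L=\Big(\frac t{12Q}\Big)^4,\qquad\delta=\Big(\frac{8Q}t\Big)^2 .
\]
If $t>s$, then deviations with $|T|\le s$ trivially have gain at most $t$, and we omit this pair. Otherwise $m^{-2}\le\delta\le1/2$. We have $L\ge16t$. Condition (i) of Lemma~\ref{lem:cert} holds with $B=\emptyset$, because $3Q\ell_i^{1/4}=\frac t4(\ell_i/L)^{1/4}$ and $36Q^2\le t/4$. By \eqref{eq:halving} and \eqref{eq:planecol},
\[
|g_c(W-x)|\le\frac{h_c}2+\frac t8h_c+Q\sqrt{\frac{\delta h_c}L}\le\Big(\frac12+\frac t8+\frac t4\Big)h_c+\frac{Q^2\delta}{tL}\le\frac t2h_c+\frac t{2s}.
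\]
The last step uses $2sQ^2\delta\le s^{3/4}\le t^2L$. Thus deviations with $|T|\le s$ have gain at most $2t$. For a nonempty $T$, we apply this with a value of $s$ between $|T|$ and $2|T|$.
\end{proof}

\section{Matching Lower Bounds}\label{sec:lower}

All lower bounds come from the following reduction.

\begin{proposition}\label{prop:reduction}
Let $M\in\{0,1\}^{q\times q}$ satisfy $|\det M|\ge\kappa^q$ for some $\kappa>0$. Let $r$ and $k$ be integers with $1\le r\le q/2$ and $k\ge7q^2/r$. There is an election with committee size $k$, at most $(2^r+1)k$ candidates, and gap at least $\kappa/54-2$.
\end{proposition}

The election has two communities. The first votes on a gadget in which every rounding leaves many voters short. The second is a large bloc of identical voters. \emph{Bridge} candidates allow the two communities to share seats. We make the bridges slightly inefficient, which excludes them ex ante. Ex post, voters who were left short accept a smaller return on their share of the seats, and the bloc collects the difference.

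\subsection{From Determinants to Elections}

\paragraph{The gadget.}
The image of $(0,2)^q$ under $M$ has volume at least $(2\kappa)^q$. A closed $\ell_1$-ball of radius $q\kappa/9$ has volume $(2q\kappa/9)^q/q!\le(2e\kappa/9)^q$. Since $3\cdot2e/9<2$, no $3^q$ such balls cover the image. Hence there is a rational $y^\circ\in(0,2)^q$ with $\|M(z-y^\circ)\|_1>q\kappa/9$ for all $z\in\{0,1,2\}^q$.

Create two candidates for each column of $M$, and call the resulting set $P$. Let $y\in(0,1)^P$ split each entry of $y^\circ$ evenly between the two. Let $U^0$ be the $2q\times2q$ matrix whose first $q$ rows are those of $M$, with every column doubled, and whose last $q$ rows are their complements. All columns of $U^0$ sum to $q$. Choose a rational invertible matrix $U$ with entries in $(0,1)$ and column sums $q$, so close to $U^0$ that
\begin{equation}\label{eq:hard}
\|U(\one_Z-y)\|_1>q\kappa/9\qquad\text{for all }Z\subseteq P .
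\end{equation}
This is possible because the determinant is a nonzero polynomial on the affine space of matrices with column sums $q$, which contains $q$ times the identity.

\paragraph{The election.}
There are voter \emph{types} $1,\dots,2q$ and a \emph{bloc}, which has index $0$. Put $\ell_i=(Uy)_i\in(0,2q)$ for each type, and $\ell_0=k-y(P)$. Type $i$ forms a fraction $\ell_i/(qk)$ of the voters, and the bloc forms a fraction $\ell_0/k$. These fractions are rational and sum to one. So type $i$ is entitled to $\ell_i/q$ seats, and the bloc to $\ell_0$ seats.

Partition the types into $\lceil2q/r\rceil\le3q/r$ groups of size at most $r$. Let $0<\eta<1/k$. The candidates are as follows, and all utilities that are not listed are zero.
\begin{itemize}[itemsep=0pt]
\item Each \emph{gadget} candidate $c\in P$ has utility $U_{ic}$ for type $i$.
\item Each of $k$ \emph{home} candidates has utility $1$ for the bloc.
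\item For each nonempty subset $I$ of a group, there are $2q$ \emph{bridges}. They have utility $1$ for the types in $I$, and utility $1-|I|/q-\eta$ for the bloc.
\end{itemize}
Every voter has maximum utility $1$. As $2q\le q^2/r\le k/7$, there are at most $(2^r+1)k$ candidates, and $6q^2/r<\ell_0<k$.

\begin{claim}\label{cl:pack}
Let $b\in[0,2q]^{2q}$ and $\lfloor\ell_0\rfloor\le\sigma\le k$. Some vector in $[0,1]^C$ of size $\sigma$ gives each type $i$ utility $b_i$, and gives the bloc utility at least $\sigma-\sum_ib_i/q-\eta k$. The vector is integral if $b$ and $\sigma$ are.
\end{claim}

\begin{proof}
Within each group, select bridges for the set $I$ in an amount equal to the length of the interval of all $\tau\ge0$ for which $I$ is the set of types in the group with $b_i>\tau$. This gives type $i$ utility $b_i$ and uses at most $2q$ seats per group. In total it uses at most $2q\lceil2q/r\rceil\le\lfloor\ell_0\rfloor$ seats. Fill the remaining seats with home candidates.
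\end{proof}

\begin{claim}\label{cl:exante}
If $\eta$ is sufficiently small, then every fractionally core stable $x$ is zero on all bridges and satisfies $u_0(x)\le\ell_0+1$.
\end{claim}

\begin{proof}
Let $z_i=u_i(x)-\ell_i$ for $0\le i\le2q$, and let $\mu$ be the total mass of $x$ on bridges. The sum $u_0(c)+\frac1q\sum_{i\ge1}u_i(c)$ equals $1-\eta$ for bridges and $1$ for all other candidates. Therefore
\begin{equation}\label{eq:welfare}
z_0+\frac1q\sum_{i\ge1}z_i=-\eta\mu .
\end{equation}
Also $z_0\ge0$, since otherwise the bloc blocks with home candidates.

We first show that $z\to0$ as $\eta\to0$, uniformly over all core stable $x$. Otherwise, by compactness, there is a sequence of core stable solutions with $\eta\to0$ along which $z$ converges to some $z^*\ne0$. The limit satisfies $z^*_0\ge0$ and $z_0^*+\frac1q\sum_{i\ge1}z_i^*=0$. There are two cases.

Suppose that $z_i^*>0$ for some type. Let $I$ be the set of types with $z_i^*<0$. Then $-\frac1q\sum_{i\in I}z_i^*>z_0^*$. For small $\varepsilon>0$, apply Claim~\ref{cl:pack} with $b_i=\ell_i+z_i^*+\varepsilon$ on $I$, with $b_i=0$ elsewhere, and with $\sigma=\ell_0+\frac1q\sum_{i\in I}\ell_i$. The bloc receives at least $\ell_0-\frac1q\sum_{i\in I}z_i^*-2\varepsilon-\eta k$. Thus the bloc and the types in $I$ block all late members of the sequence.

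Otherwise, $z_i^*\le0$ for all types, and the inequality is strict for at least one. Then there are arbitrarily short vectors $z'\in\R^{2q}$ with $\sum_iz_i'=0$ and $z_i'>z_i^*$ for all types. For such a vector, $y+U^{-1}z'$ lies in $(0,1)^P$ and has size $y(P)$. The types use it to block all late members of the sequence. Both cases are contradictory, so $z\to0$.

For small $\eta$ we thus have $z_0\le1$, $\ell_0+z_0<k$, and $y+U^{-1}(z_i)_{i\ge1}\in(0,1)^P$. Combine the last vector with mass $\ell_0+z_0$ spread evenly over the home candidates. The result gives all voters the same utility as $x$. By \eqref{eq:welfare}, its size is $k-\eta\mu$. If $\mu>0$, we can slightly increase all gadget and home entries, and then $N$ blocks $x$. Hence $\mu=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reduction}]
Let $t=\kappa/54-2$. We may assume that $t>0$. Fix $\eta$ as in Claim~\ref{cl:exante}, and consider any ex-ante core stable lottery. None of its outcomes contains a bridge, and some outcome $W$ has $u_0(W)\le\ell_0+1$. Put
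\[
\xi=\ell_0-u_0(W)=|W\cap P|-y(P)\ge-1 ,
\]
and let $\lambda_i=\ell_i-u_i(W)$ be the shortfall of type $i$. Then $\sum_i\lambda_i=-q\xi$, and \eqref{eq:hard} gives $\sum_i|\lambda_i|>q\kappa/9$. Consequently,
\begin{equation}\label{eq:shortfall}
\frac1q\sum_i\max\{\lambda_i,0\}\ge\frac\kappa{18}-\frac\xi2 .
\end{equation}

Let $I$ be the set of types with $\lambda_i>t+1$, and let $S$ consist of the bloc and these types. Apply Claim~\ref{cl:pack} with $b_i=\lfloor u_i(W)+t\rfloor+1<\ell_i$ on $I$, with $b_i=0$ elsewhere, and with $\sigma=\lfloor\ell_0+\frac1q\sum_{i\in I}\ell_i\rfloor$. This yields a deviation $(S,T)$ in which each type in $I$ gains more than $t$. Since $\ell_i-b_i\ge\lambda_i-t-1$ on $I$, and there are $2q$ types, \eqref{eq:shortfall} gives
\[
u_0(T)\ge\ell_0-2+\frac1q\sum_{i\in I}(\lambda_i-t-1)\ge\ell_0-2+\frac\kappa{18}-\frac\xi2-2(t+1).
\]
Thus $u_0(T)-u_0(W)\ge\kappa/18-2t-4+\xi/2\ge t+3/2$. So $W$ is not core stable up to $t$.
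\end{proof}

\subsection{Consequences for Unrestricted and Euclidean Preferences}

\begin{theorem}\label{thm:lower-general}
For all sufficiently large $k$ and all $m\ge4k$, some election with committee size $k$ and at most $m$ candidates has gap
\[
\Omega\big(\min\big\{\sqrt k,\ (k\log(m/k))^{1/4}\big\}\big).
\]
\end{theorem}

\begin{proof}
Let $r=\min\{\lfloor\log(m/k)\rfloor-1,\lfloor k/112\rfloor\}\ge1$. Let $q$ be the largest power of two with $7q^2\le kr$. Then $q^2>kr/28\ge4r^2$. Take a Hadamard matrix $H$ of order $q$ whose first column is $\one$, and put $M=(H+\one\one^\top)/2$. Since $H^{-1}\one$ is the first unit vector, $\det(H+\one\one^\top)=2\det H$. Hence $|\det M|\ge(\sqrt q/2)^q$. Apply Proposition~\ref{prop:reduction} with $\kappa=\sqrt q/2=\Omega((kr)^{1/4})$.
\end{proof}

For Euclidean preferences, we need to realize the reduction geometrically. The following lemma is proved in Appendix~\ref{app:lower}.

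\begin{lemma}\label{lem:embed}
Let $d\ge2$ and $r=1$, and let $M$ be the incidence matrix of $q$ halfspaces and $q$ points in $\R^d$. Then $U$ can be chosen so that the election of Proposition~\ref{prop:reduction} is Euclidean in $\R^d$.
\end{lemma}

\begin{theorem}\label{thm:lower-euclid}
Fix $d\ge2$. For all sufficiently large $k$, some election with committee size $k$ and at most $3k$ candidates is Euclidean in $\R^d$ and has gap $\Omega(k^{1/4-1/(4d)}/\log k)$.
\end{theorem}

\begin{proof}
We use two known results. First, for every $p$ there are $p$ points in $\R^d$ such that every $\pm1$ coloring has imbalance $\Omega(p^{1/2-1/(2d)})$ in some halfspace \citep{alexander1990,chazelle1995}. Second, the hereditary discrepancy of a $p'\times p$ matrix is at most $O(\sqrt{\log p'\log p})$ times the maximum of $|\det M|^{1/q}$ over all $q$ and all $q\times q$ submatrices $M$ \citep{jiang2022}. The latter sharpens a theorem of \citet{matousek2013}.

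Let $p=\lfloor\sqrt{k/7}\rfloor$. Halfspaces cut out $O(p^d)$ subsets of the $p$ points. So their incidence matrix has a square submatrix $M$ of some order $q\le p$ with
\[
\kappa\coloneqq|\det M|^{1/q}=\Omega\big(p^{1/2-1/(2d)}/\log p\big).
\]
For large $k$ we have $\kappa>1$, and hence $q\ge2$. Apply Proposition~\ref{prop:reduction} with $r=1$, and Lemma~\ref{lem:embed}.
\end{proof}

\section{Conclusion}

Exact ex-ante core stability costs at most one candidate on the line, about $k^{1/8}$ in the plane, about $k^{1/4}$ with polynomially many candidates, and $\Theta(\sqrt k)$ in general. Without the ex-ante requirement, one candidate always suffices, so the polynomial loss arises from asking for both guarantees together. In each of the three new cases, an arbitrary Lindahl equilibrium attains the optimal exponent. Searching the fractional core for a point that is easier to round does not improve it.

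Several questions remain. We have not closed the logarithmic factors in the two middle rows of Table~\ref{tab:results}. For fixed $d\ge3$ and polynomially many candidates, the exponent lies between $\frac14-\frac1{4d}$ and $\frac14$. Our upper bounds cover approval preferences, but our lower bounds use utilities other than $0$ and $1$, and we do not show that the same exponents are necessary for approval ballots. Finally, the upper bounds measure the loss in units of a voter's favorite candidate. It would be interesting to obtain them for the stronger notion in which voters may only add unselected candidates.

\appendix

\section{Missing Proofs of Section~\ref{sec:prelim}}\label{app:prelim}

Every election has a Lindahl equilibrium \citep{kroer2025}. We need only the following of its properties. It consists of an allocation $x^\circ\in[0,1]^C$ with $x^\circ(C)\le k$ and prices $p_i\colon C\to\R_{\ge0}$ with $\sum_{i\in N}p_i(c)\le1$ for all $c$. For each voter $i$, the allocation $x^\circ$ maximizes $u_i$ over $\{y\in[0,1]^C:p_i(y)\le k/n\}$.

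\begin{proof}[Proof of Lemma~\ref{lem:priced}]
Let $x\ge x^\circ$ be a fractional committee, and let $i$ be a voter who is not satiated by $x$. By linear programming duality, there is $\mu_i\ge0$ such that $x^\circ$ maximizes $u_i-\mu_ip_i$ over $[0,1]^C$, and $p_i(x^\circ)=k/n$ if $\mu_i>0$. As $i$ is not satiated by $x^\circ$ either, we have $\mu_i>0$. Put $\theta_i=1/\mu_i$ and $a_i(c)=\min\{u_i(c),\mu_ip_i(c)\}$.

If $x_c<1$, then $x^\circ_c<1$, and so $u_i(c)\le\mu_ip_i(c)$. This gives (P1). Property (P2) follows from $\theta_ia_i\le p_i$. If $x^\circ_c>0$, then $u_i(c)\ge\mu_ip_i(c)$, and so $\theta_ia_i(c)=p_i(c)$. Hence $\theta_ia_i(x)\ge\theta_ia_i(x^\circ)=k/n$, which is (P3).

Now let $x$ be priced, and suppose that all members of a nonempty set $S$ strictly prefer $y\in[0,1]^C$ to $x$. Then $S\subseteq N'$. By (P1), $a_i(y)-a_i(x)\ge u_i(y)-u_i(x)>0$ for $i\in S$. By (P2) and (P3), $y(C)\ge\sum_{i\in S}\theta_ia_i(y)>k|S|/n$. So $S$ does not block $x$.
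\end{proof}

\section{Missing Proofs of Section~\ref{sec:plane}}\label{app:plane}

For each $D\in\cD$, fix a disk that cuts it out. We may take these disks in general position, with no candidate on a boundary. Let $o$ be a point outside all of them. We use the following bound of \citet{clarkson1989} and \citet{sharir1991}. Given $p$ disks in the plane, the points that lie in at most $j$ of them fall into $O((p+1)(j+1))$ classes, where points of one class lie in the same disks.

For weights $\nu$, let $\Theta$ denote the total weight. Define the \emph{distance} between two points as the weight of the sets that contain exactly one of them. This is a pseudometric, and the distance from $o$ equals the depth. We start with a weak form of the shallow packing lemma \citep{dutta2016,mustafa2016}, whose short proof we include.

\begin{lemma}\label{lem:packing}
Let $X\subseteq C\cup\{o\}$ consist of at least two points, each of depth at most $h$, with pairwise distances larger than $\varepsilon>0$. Then $|X|=\tO(\Theta h/\varepsilon^2)$.
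\end{lemma}

\begin{proof}
The assumptions imply $\varepsilon\le\Theta$ and $\varepsilon\le2h$. Put $R=3\ln m/\varepsilon$, and sample each $D$ independently with probability $1-e^{-R\nu(D)}\le R\nu(D)$. A given pair of points of $X$ is separated by no sampled disk with probability at most $m^{-3}$. So all pairs are separated with probability at least $5/8$. By Markov's inequality, each of the following events has probability at least $3/4$: at most $4R\Theta$ disks are sampled, and the points of $X$ lie in at most $4Rh$ sampled disks on average.

Take a sample with all three properties. At least half of the points lie in at most $8Rh$ sampled disks, and these points belong to distinct classes. Thus $|X|=O((R\Theta+1)(Rh+1))=O(R^2\Theta h)$.
\end{proof}

\begin{lemma}\label{lem:tree}
Let all points of $P\subseteq C$ have depth at most $h$, and let $0<\delta<h$ with $\log(h/\delta)=O(\log m)$. There is a factorization on $P$ whose errors are integers, such that $\sum_D\nu(D)r_c(D)^2\le\delta$ for all $c\in P$ and
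\[
\sum_D\nu(D)\|w_D\|^2=\tO\big(\min\big\{\Theta h/\delta,\ \sqrt{|P|\,\Theta h}\big\}\big).
\]
\end{lemma}

\begin{proof}
Let $G=\lceil\log(h/\delta)\rceil$ and $\varepsilon_j=2^{-j}h$ for $0\le j\le G$, so that $\delta/2\le\varepsilon_G\le\delta$. Let $X_j$ be a maximal subset of $P\cup\{o\}$ that contains $o$ and has pairwise distances larger than $\varepsilon_j$. Then $X_0=\{o\}$, and every point of $P\cup\{o\}$ is within distance $\varepsilon_j$ of $X_j$. For $j\ge1$ and $p\in X_j$, choose a parent $\pi_j(p)\in X_{j-1}$ within distance $2\varepsilon_j$, with $\pi_j(o)=o$.

For $c\in P$, choose $c_G\in X_G$ within distance $\varepsilon_G$ of $c$, and put $c_{j-1}=\pi_j(c_j)$. Our vectors have one coordinate for each pair $(j,p)$ with $1\le j\le G$ and $p\in X_j$. Let $f_c$ equal $1/\sqrt G$ at the coordinates $(j,c_j)$ and zero elsewhere, and let
\[
w_D(j,p)=\sqrt G\,\big(\one_D(p)-\one_D(\pi_j(p))\big).
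\]
The inner product telescopes to $\ip{w_D}{f_c}=\one_D(c_G)$. So the errors are integers, and $\sum_D\nu(D)r_c(D)^2$ is the distance between $c$ and $c_G$, which is at most $\delta$. Moreover,
\[
\sum_D\nu(D)\|w_D\|^2\le G\sum_{j=1}^G2\varepsilon_j(|X_j|-1).
\]
We have $|X_j|-1\le|P|$, and Lemma~\ref{lem:packing} gives $|X_j|-1=\tO(\Theta h/\varepsilon_j^2)$. The second bound shows that each summand is $\tO(\Theta h/\delta)$. The geometric mean of the two bounds shows that each summand is $\tO(\sqrt{|P|\,\Theta h})$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:factor}]
Both parts use the following way to merge factorizations. Suppose that $\cD$ is partitioned into $p$ parts, each with its own factorization on $P$. Concatenate the $p$ vectors of each point and divide by $\sqrt p$. Place each $w_D$ in the coordinates of its own part and multiply it by $\sqrt p$. This preserves the error of each set and increases $\|w_D\|$ by a factor $\sqrt p$.

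\smallskip
(a) Sets that are disjoint from $P$ receive $w_D=0$. Fix a power of two $\omega$, and consider any nonempty family $\cD'$ of sets with $\omega/2<|D\cap P|\le\omega$. Give weight $1$ to these sets and weight $0$ to all others. The depths of the points of $P$ sum to at most $\Theta\omega$. For each power of two $h\ge1$, the set $P_h$ of points of $P$ with depth in $(h/2,h]$ therefore has size at most $2\Theta\omega/h$. Only $O(\log m)$ of these sets are nonempty.

Apply Lemma~\ref{lem:tree} to each nonempty $P_h$ with $\delta=1/2$. The errors on $\cD'$ are integers whose squares sum to less than $1$, so they vanish. We also get $\sum_{D\in\cD'}\|w_D\|^2=\tO(\Theta\sqrt\omega)$. Use disjoint coordinates for different values of $h$, concatenate the vectors of each $D$, and put $f_c=0$ for points of depth zero. This is a factorization on $P$ with no errors on $\cD'$, and it satisfies the same bound.

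By Markov's inequality, at least half of the sets in $\cD'$ have $\|w_D\|^2=\tO(\sqrt\omega)$. Make these sets one part, and repeat with the remaining ones. For each $\omega$, this ends after $O(\log m)$ rounds. Merging the resulting $O(\log^2m)$ parts proves (a).

\smallskip
(b) Apply Lemma~\ref{lem:tree} with $h=1$. By Markov's inequality, the sets with $\|w_D\|^2=\tO(1/\delta)$ carry at least half of the weight. Make them one part, set their weights to zero, and repeat. After $O(\log m)$ rounds, the remaining weight is at most $\delta$. The remaining sets form a last part, with $w_D=0$. For each $c\in P$, every part contributes at most $\delta$ to $\sum_D\nu(D)r_c(D)^2$. Merging the parts proves (b).
\end{proof}

\section{Missing Proofs of Section~\ref{sec:lower}}\label{app:lower}

\begin{proof}[Proof of Lemma~\ref{lem:embed}]
Move the halfspaces slightly so that no point lies on a boundary, without changing $M$. Replace each point by two distinct nearby points. After scaling, we obtain points $p_c$ with $\|p_c\|<1/2$, for $c\in P$. Row $i$ of $U^0$ indicates the points for which $\ip{n_i}{p_c}$ exceeds some threshold, where the $n_i$ are unit vectors with $n_{q+i}=-n_i$. By a small perturbation, we may assume three things: the $n_i$ are distinct, none of them equals the last unit vector $e_d$, and for each $i$ the numbers $\ip{n_i}{p_c}$ are distinct.

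\emph{Choice of $U$.} For small $\zeta>0$, consider the matrix with entries
\[
(1-\zeta)\,U^0_{ic}+\zeta\big(\tfrac12+\ip{n_i}{p_c}\big).
\]
Its entries lie in $(0,1)$, its columns sum to $q$, and it satisfies \eqref{eq:hard}. Moreover, row $i$ is strictly increasing in $\ip{n_i}{p_c}$. These conditions are open within the affine space of matrices with column sums $q$. Hence some rational invertible $U$ satisfies all of them.

\emph{Positions.} Put $R_i=1/(1-\ip{n_i}{e_d})$, and place type $i$ at $R_in_i$. The closed ball $\Gamma_i$ with this center and radius $R_i$ has the origin on its boundary. It lies above the hyperplane $\{z:z_d=-1\}$ and touches it in the single point $\beta_i=R_i(n_i-e_d)$. The map $n_i\mapsto\beta_i$ is a stereographic projection, so the points $\beta_i$ are distinct. We can therefore choose $\gamma\in(0,1/4)$ such that each point $\beta_i+\gamma e_d$ lies in the interior of $\Gamma_i$ and outside all other balls. Since $r=1$, each bridge belongs to one type. We place the bridges of type $i$ at $\beta_i+\gamma e_d$. We place gadget candidate $c$ at $\varepsilon p_c$, and we place the bloc and all home candidates at $-Ye_d$, where $Y\ge2$.

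\emph{Verification.} The distance from type $i$ to gadget candidate $c$ is $R_i-\varepsilon\ip{n_i}{p_c}+O(\varepsilon^2)$. Its own bridges are at distance less than $R_i$, the other bridges are at distance more than $R_i$, and the home candidates are at distance at least $R_i+1$. For small $\varepsilon$, type $i$ thus sees its own bridges first, then the gadget candidates in decreasing order of $U_{ic}$, and then the candidates of utility zero.

For the bloc, the home candidates are at distance zero. As $Y\to\infty$, all bridges are at distance $Y-1+\gamma+o(1)$, while the gadget candidates are at distance at least $Y-\varepsilon$. For large $Y$, the bloc therefore sees the home candidates first, then the bridges, which all have the same utility, and then the gadget candidates. Hence every utility function is nonincreasing in distance, for every value of $\eta$.
\end{proof}

\end{document}
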